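\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bT}{\tilde{\mathbb{T}}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\Dmix}{D^{b,\mathrm{mix}}_G(V)}
\newcommand{\gmod}{\text{-gmod}}
\newcommand{\wgmod}{\text{-wgmod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
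\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}

\title{A short proof of Koszul duality for Gelfand-Tsetlin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster showed that the integral Gelfand-Tsetlin modules over $\mathfrak{gl}_n$ with a given central character are governed by a KLRW algebra, and are Koszul dual to equivariant perverse sheaves on a space of quiver representations. We give a short proof of this theorem, for regular and singular central characters alike. The KLRW algebra consists of the endomorphisms of a free module which preserve a sublattice. Sheaves and the Gelfand-Tsetlin formulas both visibly produce such endomorphisms, and a rank count and a sorting argument show that they produce all of them.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an algebra which arises in three ways: from diagrams, from representations of $\mathfrak{gl}_n$, and from sheaves. Each construction starts with a sequence of integers $\chi=(\chi_1\leq\dots\leq\chi_n)$.

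On the diagrammatic side, $\chi$ determines a graded {\bf KLRW algebra} $T=\bT^\chi$, a relative of the algebras of Khovanov and Lauda \cite{KL}. We write $T\gmod$ for its finitely generated graded modules, and $T\wgmod$ for its finite-dimensional {\bf weakly gradable} modules, those having a filtration with gradable subquotients.

In representation theory, $\chi$ is a central character of $U=U(\mathfrak{gl}_n)$. It determines the category $\GT_\chi$ of integral {\bf Gelfand-Tsetlin modules} with this generalized central character.

In geometry, $\chi$ determines a block upper-triangular parabolic $P_\chi\subset GL_n$, with one block for each value of $\chi$. We consider sheaves of complex vector spaces on
\[
V=\bigoplus_{i=1}^{n-1}\Hom(\C^i,\C^{i+1}),\qquad\text{equivariant for}\qquad G=GL_1\times\dots\times GL_{n-1}\times P_\chi .
\]
Their derived category $D^b_G(V)$ has a graded version $\Dmix$, recalled in Section \ref{sec:mixed}. We will prove the main theorem of \cite{Web20}.

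\begin{itheorem}[Webster]\label{thm:main}\hfill
\begin{enumerate}
\item There is an equivalence $\GT_\chi\cong T\wgmod$. It makes $T\gmod$ a graded lift $\widetilde{\GT}_\chi$ of the category of pro-Gelfand-Tsetlin modules.
\item There are equivalences $D^b(\widetilde{\GT}_\chi)\cong D^b(T\gmod)\cong\Dmix$.
\item They induce an equivalence between linear complexes of projective $T$-modules and equivariant perverse sheaves on $V$.
\end{enumerate}
\end{itheorem}

In (3), the grading must be kept on both sides or forgotten on both, and we prove both versions. The categorical actions of \cite[Th.~B]{Web20} are a separate matter, which we do not discuss.

The original proof takes (1) from \cite{WebGT}, which treats $U$ as a Coulomb branch. It takes the identification of $T$ with an Ext-algebra from the theory of weighted KLR algebras \cite{WebwKLR}, which builds on \cite{VV,Rou}, and it classifies the orbits by multisegments. Silverthorne and Webster \cite{SW} later gave an algebraic proof of (1), using the thick calculus for nilHecke algebras and the completed category of Drozd, Futorny and Ovsienko \cite{DFO}.

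We use none of these results. Instead, we describe $T$ as the algebra of maps preserving a pair of lattices (Theorem \ref{thm:lattice}). Natural operations on sheaves preserve such a pair, and so do the Taylor expansions of the Gelfand-Tsetlin operators, so in neither case are there relations to check. Surjectivity comes from three standard maps of sheaves in the first case, and from a rule for sorting strands (Lemma \ref{lem:sort}) in the second. Thick strands never occur, because we replace $U$ by a matrix algebra over it. One lemma of linear algebra (Lemma \ref{lem:orbits}) shows both that our sheaves generate $D^b_G(V)$ and that Gelfand-Tsetlin weight spaces detect every simple module. Finally, (2) requires $T$ to have finite global dimension. This is usually proved by stratifying the algebra \cite{Kato}, but here it is inherited from $U$.

Several of the ideas have earlier sources. Describing an algebra as an intersection of two nilHecke algebras goes back to Ginzburg, Kapranov and Vasserot \cite{GKV} and to Teleman \cite{Tel}; see also \cite{GW,Kly}. The closest result is due to Crisan \cite{Cri}, who obtains such a description for a large class of convolution algebras. Theorem \ref{thm:lattice} is a statement of this kind, which we prove directly by the leading-term method of \cite{KL}. Our matrix algebra is a version of the flag Yangians and flag orders of \cite{KTWWY,WebGT}, and passing to completions is the idea of \cite{DFO}. The filtration in Lemma \ref{lem:orbits} is the usual one for resolving orbit closures of type A quivers \cite{ADK}. Sections \ref{sec:mixed} and \ref{sec:linear} follow standard arguments, for which see \cite{CH,Sch}. Our contribution is the shorter route through these ideas, especially Lemma \ref{lem:sort} and Theorem \ref{thm:taylor}.

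Beyond textbook algebra, we quote the Gelfand-Tsetlin formulas, the decomposition theorem, the description of Ext groups by Borel-Moore homology, and the Hodge theory that enters the definition of $\Dmix$.

\section{Diagrammatic algebras}

\subsection{Algebras}

Let $\Omega=\{(i,j)\mid 1\leq j\leq i\leq n\}$. An element $a=(i,j)$ has {\bf label} $|a|=i$. It is {\bf red} if $i=n$ and {\bf black} otherwise. An {\bf arrow} is a pair $(a,b)$ with $|b|=|a|+1$. A {\bf word} $\Bi$ is a total order $\prec_{\Bi}$ on $\Omega$ in which $(i,1)\prec\dots\prec(i,i)$ for each $i$. It is determined by its sequence of labels $i_1,i_2,\dots$.

The algebra $\bT$ is spanned by diagrams of labeled strands running from a word at the bottom to a word at the top, taken up to isotopy. Strands may carry dots and may cross, except that two red strands never cross. Let $e(\Bi)$ be the identity diagram of $\Bi$, let $Y_k$ be a dot on the $k$th strand, and let $\psi_k$ cross the $k$th strand with the next. With $\Bi$ at the bottom, the relations are as follows.
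\begin{itemize}
\item Dots slide through crossings, except that $Y_k\psi_k-\psi_kY_{k+1}=\psi_kY_k-Y_{k+1}\psi_k=1$ if $i_k=i_{k+1}$.
\item $\psi_k^2$ is $0$ if $i_{k+1}=i_k$, is $\pm(Y_{k+1}-Y_k)$ if $i_{k+1}=i_k\pm1$, and is $1$ otherwise.
\item $\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1}$ is $\pm1$ if $i_k=i_{k+2}=i_{k+1}\pm1$, and is $0$ otherwise.
\end{itemize}
A dot has degree $2$. A crossing has degree $-2$, $1$ or $0$ according as its labels are equal, adjacent or neither.

The red elements $(n,k)$ with a given value of $\chi_k$ form a {\bf block}. Let $e_\chi$ be the sum of the $e(\Bi)$ over words in which each block is consecutive; from now on, all words have this property. The stabilizer $S_\chi\subset S_n$ of $\chi$ acts on $e_\chi\bT e_\chi$. On a diagram in which the strands of each block travel together, it simply permutes the red dots.

\begin{definition}
Let $T=\bT^\chi=(e_\chi\bT e_\chi)^{S_\chi}$.
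\end{definition}

Turning diagrams upside down gives $T\cong T^{\mathrm{op}}$, so we may pass freely between left and right modules.

Let $W=S_1\times\dots\times S_{n-1}$ permute the black elements of $\Omega$, and put
\[
R=\C[y_a\mid a\in\Omega]^{S_\chi},\qquad Z=R^W,\qquad \deg y_a=2 .
\]
A simple reflection $s\in W$ exchanging $a=(i,j)$ and $a'=(i,j+1)$ has a Demazure operator $\partial_s=(y_a-y_{a'})^{-1}(1-s)$. Recall that $R$ is free of rank $|W|$ over $Z$, and that the nilHecke algebra $\End_Z(R)$ has a left $R$-basis $\{\partial_w\}_{w\in W}$. Moreover $\partial_wr=w(r)\partial_w+\cdots$ for $r\in R$, where $\cdots$ always denotes terms $r_u\partial_u$ with $\ell(u)<\ell(w)$.

The {\bf polynomial representation} of $\bT$ has one copy of $\C[y_a\mid a\in\Omega]$ for each idempotent. A dot on the strand at $a$ acts by $y_a$, and a crossing of equal labels acts by $\partial_s$. A crossing of an arrow $(a,b)$ with $a\prec b$ at the bottom acts by $y_b-y_a$. All other crossings act by $1$. The relations are immediate, as in \cite[\S2.3]{KL}.

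\subsection{Two lattices}

For words $\Bi$ and $\Bj$, set
\begin{equation}\label{eq:E}
\ep_{\Bi}=\prod_{\substack{\text{arrows }(a,b)\\ b\prec_{\Bi}a}}(y_b-y_a)\in R,\qquad
E(\Bi,\Bj)=\{\xi\in\End_Z(R)\mid \xi(\ep_{\Bi}R)\subset\ep_{\Bj}R\}.
\end{equation}
If $p$ and $q$ are products of distinct factors $y_b-y_a$ indexed by arrows, let $[p:q]$ be the product of those factors of $p$ which do not occur in $q$.

A diagram has {\bf type} $w\in W$ if the strand starting at $a$ ends at $w(a)$, for all $a$. It is {\bf reduced} if it has no dots, each block travels together, and no two strands cross twice. Treating each block as a single strand, we see that reduced diagrams of every type exist between any two words.

\begin{theorem}\label{thm:lattice}
For each $w\in W$, choose any reduced diagram $\psi_w$ of type $w$ from $\Bi$ to $\Bj$. These form a left $R$-basis of $e(\Bj)Te(\Bi)$, and the polynomial representation gives an isomorphism
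\[
e(\Bj)Te(\Bi)\cong E(\Bi,\Bj).
\]
\end{theorem}

\begin{proof}
The crossings of equal labels in $\psi_w$ spell a reduced expression for $w$. An arrow $(a,b)$ at the top contributes a linear factor exactly when $w^{-1}a\prec_{\Bi}w^{-1}b$ and $b\prec_{\Bj}a$. Thus $\psi_w$ acts by
\begin{equation}\label{eq:lead}
[\ep_{\Bj}:w\ep_{\Bi}]\,\partial_w+\cdots,
\end{equation}
and these operators are linearly independent. Modulo diagrams with fewer crossings, the relations let us move dots to the top, perform braid moves and discard bigons. So the $\psi_w$ form a basis of $e(\Bj)\bT e(\Bi)$ over $\C[y]$. They are fixed by $S_\chi$, so they form an $R$-basis of $e(\Bj)Te(\Bi)$.

In particular, $T$ is generated by the $Re(\Bi)$ and the {\bf elementary crossings}, in which a black strand crosses another black strand or a whole block. These satisfy the condition in \eqref{eq:E}. Indeed, a crossing of equal labels acts by an operator $\partial_s$ with $s\ep_{\Bi}=\ep_{\Bi}$, and any other elementary crossing from $\Bi$ to $\Bj$ acts by $[\ep_{\Bj}:\ep_{\Bi}]$. Hence $e(\Bj)Te(\Bi)$ embeds in $E(\Bi,\Bj)$.

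Now let $\xi=\sum r_u\partial_u\in E(\Bi,\Bj)$, and take $w$ of maximal length with $r_w\neq0$. Since $\xi\ep_{\Bi}\in\ep_{\Bj}\End_Z(R)$, the coefficient $r_w\,w(\ep_{\Bi})$ of $\partial_w$ in $\xi\ep_{\Bi}$ is divisible by $\ep_{\Bj}$. Distinct arrows give coprime linear forms, so $[\ep_{\Bj}:w\ep_{\Bi}]$ divides $r_w$. By \eqref{eq:lead}, we can remove this term by subtracting an $R$-multiple of $\psi_w$. Induction finishes the proof.
\end{proof}

Thus $Z$ is central in $T$, and $T$ is a finitely generated $Z$-module. In particular, $T$ is noetherian.

\subsection{Sorting strands}

\begin{definition}
A {\bf tableau} is a point $\la\in\Z^\Omega$ with $\la_{n,k}=\chi_k$ for all $k$. It is {\bf sorted} if $\la_{i,1}\leq\dots\leq\la_{i,i}$ for all $i$. In that case, its word $\Bi(\la)$ orders $\Omega$ first by increasing {\bf position} $\la_a$, then by decreasing label, then by increasing second index.
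\end{definition}

For any tableau, let $\ep_\la$ be the product of $y_b-y_a$ over the arrows with $\la_b\leq\la_a$, and define $E(\la,\mu)$ as in \eqref{eq:E}. Then $w\ep_\la=\ep_{w\la}$, and $\ep_\la=\ep_{\Bi(\la)}$ if $\la$ is sorted.

Let $1_a\in\Z^\Omega$ be the unit vector. We consider two kinds of {\bf steps} between sorted tableaux:
\begin{itemize}
\item[(i)] from $\la$ to itself, the crossing of two neighboring black strands with the same label and position. It acts by $\partial_s$, where $s\la=\la$.
\item[(ii)] from $\la$ to $\mu=\la\pm1_a$ with $a$ black, the reduced diagram of type $1$ from $\Bi(\la)$ to $\Bi(\mu)$. It acts by $[\ep_\mu:\ep_\la]$.
\end{itemize}

\begin{lemma}\label{lem:sort}
For any sorted $\la,\mu$ and any $w\in W$, some reduced diagram of type $w$ from $\Bi(\la)$ to $\Bi(\mu)$ is a composite of steps.
\end{lemma}

\begin{proof}
Name each strand $a$ by its starting point. It has a current position $p(a)$, initially $\la_a$, and a destination $q(a)=\mu_{w(a)}$. Write $a<b$ if $w(a)\prec_{\Bi(\mu)}w(b)$; this is the order we must reach. We will only cross pairs which are currently in the wrong order, so the resulting diagram will be reduced.

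Call the strands with a given label and position a cluster. Using steps (i), put each cluster in the order $<$; the red ones are already in this order. If $p=q$, we are done.

Suppose that some strand has $p(a)<q(a)$, and let $a$ be the $<$-largest such strand. Every $b>a$ then satisfies
\[
p(b)\geq q(b)\geq q(a)\geq p(a)+1 .
\]
So $a$ is last in its cluster, and a step (ii) moves it to position $p(a)+1$, where it is first in its new cluster. This step crosses no strand $b>a$. That is clear if $p(b)>p(a)+1$. Otherwise $q(b)=q(a)$, which forces $|b|\leq|a|$, and again $b$ remains to the right of $a$.

If instead some strand has $p(a)>q(a)$, apply the mirror image of this argument to the $<$-smallest one. In either case $\sum_a|p(a)-q(a)|$ decreases, and we repeat.
\end{proof}

\section{Quiver representations and perverse sheaves}

\subsection{Orbits}

Let $\{v_a\}_{|a|=i}$ be the standard basis of $\C^i$. For a word $\Bi$, let $V_{\Bi}\subset V$ consist of the maps sending each black $v_a$ into the span of the $v_b$ with $b\prec_{\Bi}a$. This subspace is stable under the group $B\subset G$ of elements whose first $n-1$ components are upper triangular. Put
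\[
X_{\Bi}=G\times^BV_{\Bi},\qquad \pi\colon X_{\Bi}\to V,\qquad \sF_{\Bi}=\pi_*\C[\dim X_{\Bi}],\qquad \sF=\bigoplus_{\Bi}\sF_{\Bi}.
\]
The variety $X_{\Bi}$ is smooth and $\pi$ is projective. By the decomposition theorem \cite[\S5.3]{BL}, $\sF_{\Bi}$ is a sum of shifts of simple equivariant perverse sheaves. Its support is $GV_{\Bi}$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:orbits}
The group $G$ has finitely many orbits on $V$, and all stabilizers are connected. Each orbit closure equals $GV_{\Bi(\la)}$ for some sorted tableau $\la$.
\end{lemma}

\subsection{The Ext-algebra}

\begin{theorem}\label{thm:ext}
There is an isomorphism of graded algebras $\Ext^*(\sF,\sF)\cong T$, taking the projection onto $\sF_{\Bi}$ to $e(\Bi)$.
\end{theorem}

\begin{proof}
Let $y_a$ be the torus character of $v_a$. Then $H^*_G(\mathrm{pt})=Z$, and up to shift
\[
H^*_G(V,\sF_{\Bi})=H^*_G(X_{\Bi})=H^*_B(\mathrm{pt})=R .
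\]
The fiber $\pi^{-1}(0)$ is the zero section of the vector bundle $X_{\Bi}\to G/B$, whose Euler class is $\ep_{\Bi}$. By the Thom isomorphism, the cohomology of $\sF_{\Bi}$ with support at $0$ has image $\ep_{\Bi}R\subset R$. Morphisms of sheaves act $Z$-linearly on cohomology and respect supports. So we have maps, compatible with composition,
\begin{equation}\label{eq:act}
\Ext^*(\sF_{\Bi},\sF_{\Bj})\to E(\Bi,\Bj).
\end{equation}

Every generator of $T$ comes from a class of the same degree. The elements of $R$ come from cup products on $X_{\Bi}$. For an elementary crossing of different labels, one of $X_{\Bi},X_{\Bj}$ is a subbundle of the other, and the restriction or Gysin map acts by $[\ep_{\Bj}:\ep_{\Bi}]$. For a crossing of equal labels, $V_{\Bi}$ is stable under the parabolic $B_s$ generated by $B$ and $s$. Then $\pi$ factors through the $\mathbb{P}^1$-bundle $X_{\Bi}\to G\times^{B_s}V_{\Bi}$, and integration along its fibers followed by pullback acts by $\pm\partial_s$. By Theorem \ref{thm:lattice}, the map \eqref{eq:act} is surjective.

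Its source is, up to regrading, the equivariant Borel-Moore homology of $X_{\Bi}\times_VX_{\Bj}$ \cite[\S8.6]{CG}. Over each of the $|W|$ orbits of $G$ in $G/B\times G/B$, this variety is a vector bundle. Each of these strata has homology isomorphic to a shift of $R$, in even degrees, so the long exact sequences break into short ones. Thus \eqref{eq:act} is a surjection between free $Z$-modules of rank $|W|^2$, and so it is bijective.
\end{proof}

Let $\bar e$ be the sum of the distinct idempotents $e(\Bi(\la))$, for $\la$ a sorted tableau.

\begin{corollary}\label{cor:full}
Every simple equivariant perverse sheaf on $V$ is, up to shift, a summand of some $\sF_{\Bi(\la)}$. In particular, $\sF$ generates $D^b_G(V)$, and $T\bar eT=T$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:orbits}, the simple objects are the sheaves $\IC_O$ attached to the orbits $O$ with trivial local system. If $\overline O=GV_{\Bi(\la)}$, then some simple summand of $\sF_{\Bi(\la)}$ has support $\overline O$, and it must be a shift of $\IC_O$. Finally, $1\in T$ is a sum of projections onto shifted simple summands of $\sF$, and each of these factors through a shift of some $\sF_{\Bi(\la)}$.
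\end{proof}

\subsection{The mixed category}\label{sec:mixed}

Let $A$ be the dg endomorphism algebra of $\sF$. The category $D^b_G(V)$ is idempotent complete and generated by $\sF$. So $R\Hom(\sF,-)$ identifies it with the category of perfect right dg-modules over $A$ \cite{Kel}.

We recall the definition of the mixed category from \cite[\S3.3]{Web20}. The complex $\sF$ underlies a pure complex of Hodge modules, which we normalize to have weight $0$. Hodge theory then provides a model of $A$ with a second grading $A=\bigoplus_mA_m$, compatible with the product and differential, which splits the weight filtration on $H^*(A)$; see \cite{Tub} and \cite[\S3]{CH} for the general facts involved. An object of $\Dmix$ is an object of $D^b_G(V)$ together with a weight-graded lift of its dg-module, and morphisms are those between the lifts. In other words, $\Dmix$ is the full subcategory of the derived category of weight-graded dg-modules whose objects become perfect when weights are forgotten.

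For a complex $C$ of graded $T$-modules, its {\bf collapse} is the dg-module which places $C^p_m$ in degree $p+m$.

\begin{theorem}\label{thm:mixed}
There is an equivalence $D^b(T\gmod)\cong\Dmix$, under which collapsing corresponds to forgetting the mixed structure.
\end{theorem}

\begin{proof}
The strata in the proof of Theorem \ref{thm:ext} have the equivariant homology of classifying spaces, up to shift and the matching Tate twist. This is pure, so $H^k(A)$ is pure of weight $k$. Hence the truncations $\tau_{\leq m}A_m$ form a dg-subalgebra, and
\[
A\hookleftarrow\bigoplus_m\tau_{\leq m}A_m\twoheadrightarrow H^*(A)=T
\]
are quasi-isomorphisms preserving weights. We may therefore replace $A$ by $T$, with weight equal to degree. A weight-graded dg-module over $T$ is the same as a complex of graded modules, where $C^p_m$ is the part of degree $p+m$ and weight $m$.

If the collapse of $C$ is perfect, then the total cohomology of $C$ is finitely generated, so $C$ lies in $D^b(T\gmod)$. For the converse, we use Corollary \ref{cor:gldim} below, whose proof is independent of this subsection and the next. It shows that each object of $D^b(T\gmod)$ is represented by a bounded complex of finitely generated projectives, and the collapse of such a complex is perfect.
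\end{proof}

\subsection{Linear complexes}\label{sec:linear}

Write $M\langle k\rangle_m=M_{m+k}$. By Corollary \ref{cor:full}, the modules $Q_O=\Ext^*(\sF,\IC_O)$ are the indecomposable graded projectives up to shift, and $Q_O$ with zero differential corresponds to $\IC_O$. Since $\sF$ is Verdier self-dual, the shift of $Q_O$ is singled out by the grading of its simple quotient being symmetric about $0$. We have
\begin{equation}\label{eq:pos}
\Hom(Q_O,Q_{O'}\langle k\rangle)=\Ext^k(\IC_O,\IC_{O'})=
\begin{cases}0&k<0,\\ \C^{\delta_{O,O'}}&k=0.\end{cases}
\end{equation}

\begin{definition}
A {\bf linear complex} is a bounded complex whose $p$th term is a finite sum of modules $Q_O\langle p\rangle$. An {\bf ungraded linear complex} is a dg-module with a finite filtration whose subquotients are modules $Q_O$ with zero differential. In both cases, morphisms are chain maps.
\end{definition}

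\begin{theorem}\label{thm:linear}
Linear complexes are equivalent to the objects of $\Dmix$ whose underlying complex of sheaves is perverse. Ungraded linear complexes are equivalent to $G$-equivariant perverse sheaves on $V$.
\end{theorem}

\begin{proof}
Complexes of either kind are homotopically projective, and by \eqref{eq:pos} there are no nonzero homotopies between them. So both categories embed fully faithfully. The underlying sheaves are iterated extensions of the $\IC_O$. Thus they are perverse, and vanish only for the zero complex.

The image of the ungraded linear complexes contains the simple perverse sheaves. It is closed under extensions, since an extension class is represented by a chain map of degree one, which we can add to the differential of the direct sum. This proves the second statement.

For the first, take a bounded complex $C$ of finitely generated graded projectives. After cancelling contractible summands, no component of the differential between indecomposable summands is invertible. Give a summand $Q_O\langle k\rangle$ of $C^p$ the index $j=p-k$. By \eqref{eq:pos}, the differential does not increase the index. So $C$ has an increasing filtration with subquotients $L_j[-j]$, where each $L_j$ is linear. The sheaf underlying $L_j$ is therefore the $j$th perverse cohomology of the one underlying $C$. If the latter is perverse, then $C=L_0$.
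\end{proof}

\section{Gelfand-Tsetlin modules}

Let $\Gamma\subset U$ be the subalgebra generated by the centers of $U(\mathfrak{gl}_i)$ for $i\leq n$. The Harish-Chandra isomorphisms identify it with $\C[x_a\mid a\in\Omega]^{W\times S_n}$. We normalize them so that the highest weight $m_1\geq\dots\geq m_i$ of $\mathfrak{gl}_i$ corresponds to the point $(m_i+1,\dots,m_1+i)$. For a $U$-module $M$, let $\mathcal{W}_\la(M)$ be the generalized eigenspace of $\Gamma$ at $\la$.

\begin{definition}
The category $\GT_\chi$ consists of the finitely generated $U$-modules $M$ which are the sum of the $\mathcal{W}_\la(M)$, for $\la$ ranging over tableaux.
\end{definition}

For black $a$ and $1\leq i<n$, define
\[
(\delta_af)(x)=f(x-1_a),\qquad u_a^\pm=\prod_{|b|=|a|\pm1}(x_b-x_a)\cdot\delta_a^{\pm1},
\]
\[
\Delta_a=\prod_{|b|=|a|,\ b\neq a}(x_b-x_a),\qquad X^\pm_{i,k}=\sum_{|a|=i}\frac{x_a^k}{\Delta_a}\,u_a^\pm .
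\]
The Gelfand-Tsetlin formulas say that $U$ acts faithfully on $\Gamma$, with $\Gamma$ acting by multiplication and the Chevalley generators by $\mp X^\pm_{i,0}$. See \cite[Th.~1]{Maz}, or \cite[\S2.1]{SW} for these signs. We identify $U$ with this algebra of operators. It contains every $X^\pm_{i,k}$ with $k\geq0$, since
\[
\Big[\sum_{|a|=i}x_a^2,\ X^\pm_{i,k}\Big]=\pm2X^\pm_{i,k+1}-X^\pm_{i,k}.
\]

\subsection{Clearing denominators}

Let $\Lambda=\C[x_a\mid a\in\Omega]^{S_n}$, a free module of rank $|W|$ over $\Gamma=\Lambda^W$. Let $\tU$ be the algebra of operators on $\Lambda$ generated by the $u_a^\pm$ and the nilHecke algebra $\End_\Gamma(\Lambda)$. Thus $\tU$ is generated by $\Lambda$, the $\partial_s$ and the $u_a^\pm$, and it contains $W$.

\begin{lemma}\label{lem:matrix}
A choice of $\Gamma$-basis of $\Lambda$ identifies $\tU$ with $\Mat_{|W|}(U)$.
\end{lemma}

\begin{proof}
Since $\tU$ contains $\End_\Gamma(\Lambda)=\Mat_{|W|}(\Gamma)$, it equals $\Mat_{|W|}(U')$, where $U'$ is generated by $\Gamma$ and the operators
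\[
\gamma\mapsto\theta(u_a^\pm(h\gamma)),\qquad h\in\Lambda,\quad\theta\in\Hom_\Gamma(\Lambda,\Gamma).
\]
Moving $h$ to the left and absorbing it into $\theta$, we may take $h=1$. Now $u_a^\pm\gamma$ lies in the ring $\Gamma[x_a]$ of invariants of the stabilizer of $a$. This ring is a direct summand of $\Lambda$, with $\Gamma$-basis $1,x_a,\dots,x_a^{i-1}$, where $i=|a|$. Consider the functionals
\[
\theta_k\colon\Gamma[x_a]\to\Gamma,\qquad g(x_a)\mapsto\sum_{|b|=i}x_b^k\,g(x_b)/\Delta_b .
\]
By Lagrange interpolation, $\theta_k(x_a^m)$ is $0$ for $k+m<i-1$ and $\pm1$ for $k+m=i-1$. So the $\theta_k$ span the dual of $\Gamma[x_a]$. As $\theta_ku_a^\pm=X^\pm_{i,k}$, we get $U'=U$.
\end{proof}

Call a $\tU$-module {\bf integral} if it is the sum of its generalized eigenspaces $M_\la$ for $\Lambda$ at tableaux $\la$. Since $\Lambda$ is finite over $\Gamma$, the Morita equivalence $\Lambda\otimes_\Gamma-$ identifies $\GT_\chi$ with the finitely generated integral $\tU$-modules.

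\subsection{Taylor expansion}

A hat will denote the completion of a finitely generated $Z$-module at the ideal $Z_+$ of elements of positive degree. For a tableau $\la$, the map $\tau_\la\colon f\mapsto f(\la+y)$ identifies the completion of $\Lambda$ at $\la$ with $\hat R$. In particular, $\hat R$ is flat over $\Lambda$ through $\tau_\la$. Put
\[
\cE=\bigoplus_{\la,\mu}\hat E(\la,\mu),
\]
the sum being over all tableaux. This is an algebra under composition, with orthogonal idempotents $e_\la$. Its modules $N$ are assumed to satisfy $N=\bigoplus e_\la N$.

Each $\xi\in\tU$ is uniquely a finite sum $\sum\xi_gg$, where $\xi_g\in\Frac\Lambda$ and $g$ lies in the group generated by $W$ and the translations $\delta_a$. Write $\bar g\in W$ for the linear part of $g$, and define the {\bf entries} of $\xi$ by
\[
{}_\mu\xi_\la=\sum_{g\la=\mu}\tau_\mu(\xi_g)\,\bar g\ \in\ \Frac(R)\rtimes W .
\]
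Each row and column of this matrix has finitely many nonzero entries. Since $\tau_{g\la}\circ g=\bar g\circ\tau_\la$, the product in $\tU$ corresponds to matrix multiplication. The nonzero entries of the generators are as follows, where ``unit'' means a unit of $\hat R$.
\begin{itemize}
\item An element $f\in\Lambda$ has the entry $\tau_\la f$ from $\la$ to $\la$.
\item If $s\la=\la$, then $\partial_s$ has the entry $\partial_s$ from $\la$ to $\la$. Otherwise it has a unit from $\la$ to $\la$, and a unit times $s$ from $\la$ to $s\la$.
\item The operator $u_a^\pm$ has a unit times $[\ep_\mu:\ep_\la]$ from $\la$ to $\mu=\la\pm1_a$. Indeed, the factor $\tau_\mu(x_b-x_a)$ fails to be a unit exactly when $\mu_b=\mu_a$, and these $b$ index the factors of $\ep_\mu$ missing from $\ep_\la$.
\end{itemize}
Each of these lies in the appropriate $\hat E(\la,\mu)$. Hence so do the entries of every element of $\tU$. In this way $\cE$ is a $\tU$-bimodule, and every $\cE$-module is a $\tU$-module.

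\begin{theorem}\label{thm:taylor}
For each tableau $\mu$, the map
\[
\hat R\otimes_{\tau_\mu}\tU\to e_\mu\cE,\qquad r\otimes\xi\mapsto\sum_\la r\cdot{}_\mu\xi_\la,
\]
is an isomorphism of right $\tU$-modules.
\end{theorem}

\begin{proof}
By flatness, the source embeds in $\bigoplus_g\Frac(\hat R)\,g$. Since $g$ is determined by $g^{-1}\mu$ and $\bar g$, the map is injective.

Let $I_\mu$ be its image, and let $I=\bigoplus I_\mu$. We claim that $\eta\,re_\la\in I_\mu$ for all $\eta\in I_\mu$, all $r\in\hat R$ and all $\la$. Take a finite set $S$ of tableaux containing $\la$ such that $\eta\in\bigoplus_{\kappa\in S}\hat E(\kappa,\mu)$. By the Chinese remainder theorem, there are $f_k\in\Lambda$ with $\tau_\la f_k\to r$ and $\tau_\kappa f_k\to0$ for the other $\kappa\in S$. Then $\eta f_k\in I_\mu$ converges to $\eta\,re_\la$. The claim follows, because submodules of a finitely generated $\hat Z$-module are closed.

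As $I_\la$ is spanned by $\hat Re_\la\tU$, the claim shows that $I$ is a subalgebra. It also shows that $I$ contains $\hat Re_\la$ and each individual entry of each element of $\tU$. By the list above, $I$ contains all steps (i) and (ii). By Lemma \ref{lem:sort} and Theorem \ref{thm:lattice}, it therefore contains $\hat E(\la,\mu)$ whenever $\la$ and $\mu$ are sorted. The entries of the elements $w\in W\subset\tU$ are isomorphisms from $\la$ to $w\la$, and every $W$-orbit contains a sorted tableau. Thus $I=\cE$.
\end{proof}

\subsection{The equivalence}

Theorem \ref{thm:taylor} shows that, for any $\tU$-module $M$,
\begin{equation}\label{eq:exact}
\cE\otimes_{\tU}M=\bigoplus_\mu\hat R\otimes_{\tau_\mu}M .
\end{equation}
In particular, this functor is exact. Call a module over $\cE$, $T$ or $\hat T$ {\bf nilpotent} if each vector is killed by a power of $Z_+$.

\begin{theorem}\label{thm:GT}
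There is an equivalence $\Theta\colon\GT_\chi\to T\wgmod$.
\end{theorem}

\begin{proof}
If $M$ is an integral $\tU$-module, then $\hat R\otimes_{\tau_\mu}M=M_\mu$. So $\cE\otimes_{\tU}M$ is nilpotent, and the $\tU$-linear map $m\mapsto\sum_\mu e_\mu\otimes m$ identifies it with $M$. Conversely, a nilpotent $\cE$-module $N$ is an integral $\tU$-module with $N_\mu=e_\mu N$, so multiplication $\cE\otimes_{\tU}N\to N$ is bijective. Thus integral $\tU$-modules are equivalent to nilpotent $\cE$-modules.

In $\cE$, each tableau is isomorphic to a sorted one, and sorted tableaux with the same word are isomorphic. By Theorem \ref{thm:lattice}, $\cE$ is therefore Morita equivalent to $\bar e\hat T\bar e$. By Corollary \ref{cor:full}, the latter is Morita equivalent to $\hat T$. These equivalences are $Z$-linear, so they preserve nilpotence. Finite generation can be expressed in terms of the lattice of submodules, so it is preserved as well. We conclude that $\GT_\chi$ is equivalent to the finitely generated nilpotent $T$-modules, which are finite-dimensional.

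These are exactly the objects of $T\wgmod$. Indeed, $Z_+$ acts nilpotently on any finite-dimensional graded module. Conversely, the composition factors of a finite-dimensional nilpotent module are simple modules over the finite-dimensional graded algebra $T/Z_+T$, and such modules are gradable.
\end{proof}

The proof also recovers the weight spaces. For a sorted tableau $\la$, the space $e(\Bi(\la))\Theta(M)$ is $\hat R\otimes_\Gamma M$, formed using $\tau_\la$. Its invariants under the stabilizer of $\la$ in $W$ are $\mathcal{W}_\la(M)$.

A {\bf pro-Gelfand-Tsetlin module} is an inverse limit of objects of $\GT_\chi$, regarded as a pro-object. So $\Theta$ extends to an equivalence between these and pro-objects of $T\wgmod$, that is, pseudocompact $\hat T$-modules. Completion $M\mapsto\hat M$ is an exact functor from $T\gmod$ to this category. It satisfies
\[
\Hom(\hat M,\hat N)=\prod_k\Hom(M,N\langle k\rangle),
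\]
and its image contains every simple module and its projective cover. Thus $\widetilde{\GT}_\chi:=T\gmod$ is a graded lift of the category of pro-Gelfand-Tsetlin modules.

\begin{corollary}\label{cor:gldim}
Every finitely generated graded $T$-module has projective dimension at most $n^2$.
\end{corollary}

\begin{proof}
Let $L$ be a simple graded $T$-module. The global dimension of $U$, and hence of $\tU$, is $\dim\mathfrak{gl}_n=n^2$. So the $\tU$-module corresponding to $L$ has a projective resolution of length at most $n^2$. The exact functor \eqref{eq:exact} sends $\tU$ to the projective module $\cE=\bigoplus\cE e_\la$. Applying it, and then the Morita equivalence, we obtain a projective resolution of $L$ over $\hat T$ of length at most $n^2$. Since $\hat T$ is flat over $T$, we have $\operatorname{Tor}^T_k(-,L)=0$ for $k>n^2$. This holds for all $L$, so it bounds the length of the minimal resolution of any finitely generated graded right module.
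\end{proof}

Theorem \ref{thm:GT} and the discussion after it prove part (1) of Theorem \ref{thm:main}, and give the first equivalence in (2). Theorem \ref{thm:mixed} gives the second, and Theorem \ref{thm:linear} proves (3).

\appendix
\section{Orbit closures}

\begin{proof}[Proof of Lemma \ref{lem:orbits}]
Let $f=(f_i\colon\C^i\to\C^{i+1})\in V$, and put $c_i=\chi_1-n+i$ for $i<n$. We define increasing filtrations $K^i_\bullet$ of $\C^i$ by descending induction:
\[
K^n_c=\operatorname{span}\{v_{n,k}\mid\chi_k\leq c\},\qquad
K^i_c=\begin{cases}f_i^{-1}(K^{i+1}_c)&c\geq c_i,\\ 0&c<c_i.\end{cases}
\]
The stabilizer of $K^n_\bullet$ is $P_\chi$. After moving $f$ by $GL_1\times\dots\times GL_{n-1}$, we may assume that there is a sorted tableau $\la$ with
\[
K^i_c=\operatorname{span}\{v_a\mid |a|=i,\ \la_a\leq c\}.
\]
Then $V_{\Bi(\la)}$ is the space of all $f'\in V$ preserving the filtrations. For any such $f'$, the map $f'_i$ kills $K^i_{c_i}$, since $K^{i+1}_{c_i}=0$. Let $V^\circ\subset V_{\Bi(\la)}$ be the open subset where $\operatorname{gr}_cf'_i$ is injective for all $i$ and all $c>c_i$. By construction, it contains $f$.

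Given $f'\in V^\circ$, we construct filtered automorphisms $g_i$ of $\C^i$ with $g_{i+1}f_i=f'_ig_i$, starting from $g_1=1$. Both $f_i$ and $f'_ig_i$ kill the $v_a$ with $\la_a=c_i$. Both send the remaining $v_a$ to vectors in $K^{i+1}_{\la_a}$ whose classes in the associated graded space are independent. Extend these two families to bases adapted to $K^{i+1}_\bullet$, and let $g_{i+1}$ carry the first basis to the second. Then $g_n\in P_\chi$, so $f'\in Gf$.

Thus $Gf$ contains the dense subset $V^\circ$ of $V_{\Bi(\la)}$. The set $GV_{\Bi(\la)}$ is closed, being the image of $\pi$, so it equals $\overline{Gf}$. There are finitely many words, and an orbit is determined by its closure, so there are finitely many orbits.

Finally, the stabilizer of $f$ is the group of units in the algebra of endomorphisms of the quiver representation $f$ which preserve $K^n_\bullet$. It is Zariski open in a vector space, hence connected.
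\end{proof}

\end{document}
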